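\documentclass[11pt, reqno]{amsart}

\usepackage{amssymb, amsmath}
\usepackage[margin=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Prob}{\mathbb{P}}

\numberwithin{equation}{section}

\begin{document}

\title{Sidon subsets of arbitrary sets in abelian groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
How large a Sidon set can be found inside an arbitrary set of $n$ elements of an abelian group? For torsion-free groups, Koml\'os, Sulyok and Szemer\'edi showed that the answer has order $n^{1/2}$, but in the presence of torsion the general exponent has remained at $1/3$ since the work of Babai and S\'os in 1985. We show that this exponent is not optimal for abelian groups without $2$-torsion: every $n$-element subset of such a group contains a Sidon set of size $\Omega(n^{0.3385})$. Our exponent tends to $1/2$ as the least order of a non-zero element grows. We also show that every abelian group of odd order $n$ contains a Sidon set of size $\Omega(n^{2/5})$. Both results extend to groups with finitely many involutions, with $n$ divided by the number of solutions to $2x=0$.
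\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

It has been known since the work of Singer~\cite{Si} and of Erd\H{o}s and Tur\'an~\cite{ErTu} that the largest Sidon subset of $\{1,\dots,n\}$ has $(1+o(1))\sqrt{n}$ elements. A theorem of Koml\'os, Sulyok and Szemer\'edi~\cite{KoSuSz} says that intervals are essentially the worst case, in that every set of $n$ integers has a Sidon subset of size $\Omega(\sqrt{n})$ (see~\cite{Ru95} for another approach and~\cite{BaRi} for recent work on the constant). Sidon sets of square-root size are also known in several families of finite abelian groups of algebraic origin~\cite{BaSo, BoCh, EbMa, FoFrKo}. Here we ask what can be guaranteed when neither the set nor the ambient group has any such special structure.

\begin{definition}
A subset $S$ of an abelian group is a \emph{Sidon set} if $a+b=c+d$ with $a,b,c,d\in S$ implies that $\{a,b\}=\{c,d\}$. For a finite subset $W$ of an abelian group, $s(W)$ is the largest size of a Sidon set contained in $W$.
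\end{definition}

Babai and S\'os~\cite{BaSo} began the systematic study of this quantity in general groups. Their definition permits solutions of the form $2a=2b$, so it agrees with the one above in groups without $2$-torsion. For such groups, their general lower bound reads
\begin{equation}\label{eq:cube}
s(W)=\Omega(|W|^{1/3}).
\end{equation}
This can also be seen greedily: if $S$ is a maximal Sidon subset of $W$, then every $x\in W$ satisfies $x=a+b-c$ or $2x=a+b$ for some $a,b,c\in S$. The question of whether the exponent in~\eqref{eq:cube} can be raised has remained open. Indeed, Forey, Fres\'an and Kowalski~\cite{FoFrKo} record $1/3$ as the best general exponent known to them even when $W$ is an entire finite abelian group.

Write $G[m]=\{x\in G: mx=0\}$ and $mG=\{mx:x\in G\}$. With our definition, elements of order two must be taken into account in any lower bound.

\begin{remark}\label{rem:two}
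Distinct elements of a Sidon set have distinct doubles, so $s(W)=1$ whenever $W$ is a non-empty subset of $G[2]$. More generally, every finite abelian group satisfies $s(G)\leq |2G|=|G|/|G[2]|$.
\end{remark}

Our main result improves the exponent in~\eqref{eq:cube} for every set in every abelian group without $2$-torsion. For an odd prime $p$, let $\theta_p$ be the unique solution in $(0,1/2)$ to
\begin{equation}\label{eq:theta}
(1-2\theta)(1-\theta)\log_2 p=\theta.
\end{equation}
Since $\log_2p>3/2$, we always have $\theta_p>1/3$. The first few values are
$$\theta_3=0.3385\ldots,\qquad \theta_5=0.3722\ldots,\qquad \theta_7=0.3873\ldots$$
and, in general, $\theta_p>\frac12-\frac{1}{2\log_2p}$.

\begin{theorem}\label{thm:sets}
Let $W$ be a set of $n$ elements in an abelian group $G$.
\begin{itemize}
\item[(i)] If $p$ is an odd prime and $G$ has no non-zero element of order less than $p$, then $s(W)=\Omega_p(n^{\theta_p})$. In particular, if $G$ has no $2$-torsion, then $s(W)=\Omega(n^{1/3+1/200})$.
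\item[(ii)] If $G[2]$ is finite, then $s(W)=\Omega\big((n/|G[2]|)^{\theta_3}\big)$.
\end{itemize}
\end{theorem}

The proof plays two random constructions off against each other. If few differences of elements of $W$ have small order, then random characters transfer the problem to a torsion-free group at moderate cost. Otherwise, $W$ clusters in cosets of an elementary abelian subgroup. In that case, we keep only a Sidon set of these cosets, map them into a finite plane by random parallel affine maps and pull back a parabola. The two cases together beat the exponent $1/3$ because $3^2>2^3$.

When $W$ is a whole group, a construction with irreducible polynomials does considerably better.

\begin{theorem}\label{thm:groups}
Every finite abelian group $G$ satisfies $s(G)=\Omega(|2G|^{2/5})$. In particular, every abelian group of odd order $n$ contains a Sidon set of size $\Omega(n^{2/5})$.
\end{theorem}

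Babai and S\'os used their bound to show that every graph on $k$ vertices is an induced subgraph of a Cayley graph of any group of order at least $Ck^3$, and the constant was later improved by Godsil and Imrich~\cite{GoIm}. Theorem~\ref{thm:groups} lowers the exponent for abelian groups of odd order.

\begin{cor}\label{cor:cayley}
There is a constant $C$ such that if $G$ is an abelian group of odd order at least $Ck^{5/2}$, then every graph on $k$ vertices is an induced subgraph of a Cayley graph of $G$.
\end{cor}

Section~\ref{sec:prelim} contains some simple tools for moving Sidon sets between groups. We prove Theorem~\ref{thm:sets} in Section~\ref{sec:sets} and Theorem~\ref{thm:groups} and its corollary in Section~\ref{sec:groups}. We do not claim that our exponents are optimal, and Section~\ref{sec:open} describes what is left open. Throughout, implied constants are absolute unless a subscript indicates otherwise, and logarithms without a base are natural.

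\section{Basic Tools}\label{sec:prelim}

A map $\phi$ from a subset $A$ of an abelian group to another abelian group is a \emph{Freiman homomorphism} if $\phi(a)+\phi(b)=\phi(c)+\phi(d)$ whenever $a,b,c,d\in A$ and $a+b=c+d$.

\begin{lemma}\label{lem:transfer}
\leavevmode
\begin{itemize}
\item[(i)] If $\phi$ is a Freiman homomorphism on a finite set $A$, then $s(A)\geq s(\phi(A))$.
\item[(ii)] If $Q$ is an odd prime power and $B\subseteq \F_Q^2$, then $s(B)\geq |B|/Q$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), take a Sidon subset of $\phi(A)$ and choose one preimage of each of its elements. A non-trivial solution to $a+b=c+d$ among the preimages would map to a non-trivial solution among the images.

For (ii), recall that the parabola $\{(x,x^2):x\in\F_Q\}$ is a Sidon set~\cite{ErTu, BaSo}, since $x+y$ and $x^2+y^2$ determine $xy$ and hence $\{x,y\}$. On average, a translate of the parabola contains $|B|/Q$ points of $B$.
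\end{proof}

The following lemma will show that our random maps have large images.

\begin{lemma}\label{lem:hash}
Let $\phi$ be a random map on a finite set $A$ and suppose that $\sum_{b\in A}\Prob[\phi(b)=\phi(a)]\leq D$ for every $a\in A$. Then some outcome satisfies $|\phi(A)|\geq |A|/D$.
\end{lemma}

\begin{proof}
Let $N_a$ be the number of $b\in A$ with $\phi(b)=\phi(a)$. Then $|\phi(A)|=\sum_{a\in A}1/N_a$ and, by convexity, $\E[1/N_a]\geq 1/\E[N_a]\geq 1/D$.
\end{proof}

The one substantial result that we quote is the theorem mentioned at the outset.

\begin{theorem}[Koml\'os, Sulyok and Szemer\'edi~\cite{KoSuSz}]\label{thm:KSS}
There is a constant $c_0>0$ such that $s(B)\geq c_0|B|^{1/2}$ for every finite set $B$ of integers.
\end{theorem}

The same bound holds for a finite subset $B$ of any torsion-free abelian group. Indeed, $B$ generates a copy of some $\Z^k$, which has a homomorphism to $\Z$ that is injective on $B$, and Lemma~\ref{lem:transfer}(i) applies. Writing $\T=\R/\Z$, we can also pass to the torus $\T^r$, using the rectification argument familiar from the work of Ruzsa~\cite{Ru95} and of Green and Ruzsa~\cite{GrRu}.

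\begin{lemma}\label{lem:torus}
Every finite set $B\subseteq\T^r$ satisfies $s(B)\geq c_0(2^{-r}|B|)^{1/2}$.
\end{lemma}

\begin{proof}
By averaging, we may translate $B$ so that at least $2^{-r}|B|$ of its elements have representatives in $[0,1/2)^r$. A sum of two such representatives lies in $[0,1)^r$, so two sums which agree modulo $\Z^r$ are equal. Passing to representatives is therefore an injective Freiman homomorphism into $\R^r$, and we apply Theorem~\ref{thm:KSS} to its image.
\end{proof}

\section{Arbitrary Sets}\label{sec:sets}

We first treat sets which are well spread with respect to the small torsion subgroups.

\begin{prop}\label{prop:light}
Let $p$ be an odd prime, let $G$ be an abelian group with no non-zero element of order less than $p$ and let $r$ be a positive integer. Suppose that $W\subseteq G$ has at most $p^{2r}$ elements and that, for every prime $q$ with $p\leq q<p^2$, each coset of $G[q]$ contains at most $q^r$ elements of $W$. Then
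$$s(W)\geq \frac{c_0}{p}\,(2^{-r}|W|)^{1/2}.$$
\end{prop}

\begin{proof}
We may assume that $G$ is generated by $W$. Choose homomorphisms $\chi_1,\dots,\chi_r:G\to\T$ independently according to the Haar probability measure on the compact dual group of $G$ and put $\chi=(\chi_1,\dots,\chi_r)$. Every character of a cyclic subgroup $\langle g\rangle$ extends to $G$, so the restriction of $\chi_i$ to $\langle g\rangle$ is again Haar distributed. Hence, $\Prob[\chi(g)=0]$ equals $m^{-r}$ if $g$ has finite order $m$ and equals $0$ if $g$ has infinite order.

By assumption, every prime dividing the order of a torsion element is at least $p$. The order of a non-zero element is therefore either a prime in $[p,p^2)$ or at least $p^2$. Fix $a\in W$ and consider the sum $\sum_{b\in W}\Prob[\chi(b)=\chi(a)]$. The term $b=a$ contributes $1$. For each prime $q\in[p,p^2)$, there are at most $q^r$ elements $b$ for which $b-a$ has order $q$, and together they contribute at most $1$. All the remaining terms contribute at most $|W|p^{-2r}\leq 1$. The sum is thus at most $1+(p^2-p)+1\leq p^2$.

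By Lemma~\ref{lem:hash}, there is a choice of $\chi$ with $|\chi(W)|\geq |W|/p^2$. The result now follows from Lemmas~\ref{lem:transfer}(i) and~\ref{lem:torus}.
\end{proof}

Suppose instead that $W$ has many elements in each of many cosets of $G[q]$. We would like to use the vector space structure of $G[q]$, but this subgroup need not be a direct summand, so linear maps on it need not extend to $G$. The main observation is that they do extend, as Freiman homomorphisms, over any Sidon set of cosets. Moreover, the image of each coset may be translated freely, which allows the cosets themselves to contribute to the final count.

\begin{prop}\label{prop:heavy}
Let $q$ be an odd prime, $F$ a positive integer and $W$ a finite subset of an abelian group $G$. Suppose that $B\subseteq G/G[q]$ is a non-empty set of cosets, each containing at least $F$ elements of $W$. Then
$$s(W)\geq \frac{1}{2q}\,\big(F\cdot s(B)\big)^{1/2}.$$
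\end{prop}

\begin{proof}
Let $S\subseteq B$ be a Sidon set in $G/G[q]$ of size $s(B)$. For each $\tau\in S$, choose a representative $g_\tau\in G$ and a set $U_\tau\subseteq G[q]$ of size $F$ with $g_\tau+U_\tau\subseteq W$. Put
$$A=\bigcup_{\tau\in S}(g_\tau+U_\tau),$$
so that $|A|=F\cdot s(B)$. Let $V$ be the subgroup of $G[q]$ generated by the sets $U_\tau$, noting that it is a finite-dimensional vector space over $\F_q$. Finally, let $Q\geq q$ be the least power of $q$ with $Q^2\geq |A|$. Then $Q\leq q|A|^{1/2}$.

Choose an $\F_q$-linear map $\psi:V\to\F_Q^2$ and points $\gamma_\tau\in\F_Q^2$ for $\tau\in S$, all independently and uniformly at random. Define $\phi:A\to\F_Q^2$ by
$$\phi(g_\tau+u)=\gamma_\tau+\psi(u)\qquad (\tau\in S,\ u\in U_\tau).$$

We claim that $\phi$ is always a Freiman homomorphism. Suppose that $a_1+a_2=a_3+a_4$, where $a_i=g_{\tau_i}+u_i$. Reducing modulo $G[q]$ gives $\tau_1+\tau_2=\tau_3+\tau_4$. Since $S$ is a Sidon set, $(\tau_3,\tau_4)$ is a permutation of $(\tau_1,\tau_2)$. Hence,
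$$g_{\tau_1}+g_{\tau_2}=g_{\tau_3}+g_{\tau_4}\qquad\text{and}\qquad \gamma_{\tau_1}+\gamma_{\tau_2}=\gamma_{\tau_3}+\gamma_{\tau_4}.$$
The first identity implies that $u_1+u_2=u_3+u_4$. Applying $\psi$ and adding the second identity proves the claim.

Two distinct elements of $A$ have the same image with probability exactly $Q^{-2}$. For elements of different cosets, this follows from the independence of the $\gamma_\tau$. For elements of the same coset, it holds because $\psi(u)$ is uniformly distributed whenever $u\neq 0$. As $|A|\leq Q^2$, Lemma~\ref{lem:hash} applies with $D=2$ and gives an outcome with $|\phi(A)|\geq |A|/2$. By both parts of Lemma~\ref{lem:transfer},
\[
s(W)\geq s(A)\geq s(\phi(A))\geq \frac{|A|}{2Q}\geq\frac{|A|^{1/2}}{2q}.\qedhere
\]
\end{proof}

We now combine the two propositions.

\begin{proof}[Proof of Theorem~\ref{thm:sets}]
For (i), fix $p$, write $\theta=\theta_p$ and set
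$$c=\min\Big\{\frac{c_0}{2p},\ \frac{1}{12p^5}\Big\}.$$
We prove by induction on $n$, simultaneously for all groups $G$ satisfying the hypothesis, that $s(W)\geq cn^\theta$. This is clear for $n\leq 1$, so suppose that $n\geq 2$ and put $r=\lceil(1-2\theta)\log_2n\rceil\geq 1$. By~\eqref{eq:theta} and the inequality $\theta>1/3$,
\begin{equation}\label{eq:r}
2^r\leq 2n^{1-2\theta}\qquad\text{and}\qquad p^r\geq n^{(1-2\theta)\log_2p}=n^{\theta/(1-\theta)}\geq n^{1/2}.
\end{equation}

For a prime $q\in[p,p^2)$, call a coset of $G[q]$ \emph{heavy} if it contains more than $q^r$ elements of $W$. Let $W_0$ consist of those elements of $W$ which lie in no heavy coset for any such $q$. By~\eqref{eq:r}, $|W_0|\leq p^{2r}$, so Proposition~\ref{prop:light} applies to $W_0$. If $|W_0|\geq n/2$, it gives
$$s(W)\geq \frac{c_0}{p}\Big(\frac{n}{4n^{1-2\theta}}\Big)^{1/2}=\frac{c_0}{2p}\,n^\theta\geq cn^\theta.$$

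We may therefore assume that there is a prime $q\in[p,p^2)$ for which the heavy cosets of $G[q]$ together contain at least $n/(2p^2)$ elements of $W$. For $j\geq 0$, let $B_j\subseteq G/G[q]$ be the set of cosets containing more than $2^jq^r$ but at most $2^{j+1}q^r$ elements of $W$. Since $\sum_{j\geq 0}2^{-j-1}=1$, there is some $j$ for which the cosets in $B_j$ together contain at least $2^{-j-1}n/(2p^2)$ elements of $W$. For this $j$,
$$|B_j|\geq\frac{n}{8p^2\,4^j q^r}.$$
On the other hand, $|B_j|<n$, since every heavy coset contains at least two elements of $W$. The quotient $G/G[q]$ is isomorphic to the subgroup $qG$ of $G$, so it too has no non-zero element of order less than $p$. The induction hypothesis thus gives $s(B_j)\geq c|B_j|^\theta$.

Set $F=2^jq^r$. Using $\theta<1/2$, $q\geq p$ and~\eqref{eq:r}, we obtain
$$F\cdot s(B_j)\geq \frac{c}{(8p^2)^\theta}\,2^{j(1-2\theta)}\,q^{r(1-\theta)}\,n^\theta\geq \frac{c}{3p}\,p^{r(1-\theta)}n^\theta\geq\frac{c}{3p}\,n^{2\theta}.$$
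Proposition~\ref{prop:heavy} now yields
$$s(W)\geq\frac{1}{2p^2}\Big(\frac{c}{3p}\Big)^{1/2}n^\theta=\Big(\frac{c}{12p^5}\Big)^{1/2}n^\theta\geq cn^\theta,$$
which closes the induction. The final assertion in (i) is the case $p=3$, as $\theta_3>1/3+1/200$.

For (ii), replacing $G$ by the subgroup generated by $W$ can only decrease $|G[2]|$. We may then write
$$G=G'\oplus\Z/2^{e_1}\Z\oplus\dots\oplus\Z/2^{e_t}\Z,$$
where $G'$ has no $2$-torsion, each $e_i\geq 1$ and $|G[2]|=2^t$. After a suitable translation, at least $2^{-t}n$ elements of $W$ have their $i$-th cyclic coordinate in $\{0,\dots,2^{e_i-1}-1\}$ for every $i$. Reading these coordinates as integers defines an injective Freiman homomorphism from the set of such elements to $G'\oplus\Z^t$. This group has no $2$-torsion, so the result follows from part (i) and Lemma~\ref{lem:transfer}(i).
\end{proof}

\section{Finite Groups}\label{sec:groups}

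The proof of Theorem~\ref{thm:groups} divides the capacity of $G$ into an elementary abelian part and a part which behaves like an interval of integers. We therefore need dense Sidon sets in groups which combine additive and multiplicative groups of a field in a variable proportion. Call a pair $(u,v)$ of non-negative integers \emph{admissible} if $u+v$ is positive and even and $u\leq 2(v+1)$.

The next construction relies on unique factorisation, in the manner of Bose and Chowla~\cite{BoCh}, Ruzsa~\cite{Ru98} and Cilleruelo~\cite{Ci}. The groups involved are generalised Jacobians of the projective line, whose connection with Sidon sets is explained in~\cite{FoFrKo}, but we give a direct argument.

\begin{lemma}\label{lem:poly}
Let $(u,v)$ be admissible, let $d=(u+v)/2$ and let $Q\geq 2v$ be an odd prime power. Then
$$s\big(\F_Q^u\times(\F_Q^*)^v\big)\geq \frac{Q^d}{2d}.$$
\end{lemma}

\begin{proof}
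Choose distinct $\alpha_1,\dots,\alpha_v\in\F_Q$ and write $u=e_0+e_1+\dots+e_v$ with each $e_i\in\{0,1,2\}$. For a polynomial $h=1+h_1z+h_2z^2+\cdots$ over $\F_Q$, put
$$\ell_1(h)=h_1\qquad\text{and}\qquad \ell_2(h)=2h_2-h_1^2.$$
Expanding a product shows that $\ell_j(hh')=\ell_j(h)+\ell_j(h')$ for $j=1,2$. As $Q$ is odd, for each $e\leq 2$ the values $\ell_j(h)$ with $1\leq j\leq e$ determine $h$ modulo $z^{e+1}$.

Given a monic polynomial $f$ which vanishes at none of the $\alpha_i$, define
$$f_0(z)=z^{\deg f}f(1/z)\qquad\text{and}\qquad f_i(z)=f(\alpha_i+z)/f(\alpha_i)\quad(1\leq i\leq v).$$
Let $\Phi(f)\in\F_Q^u\times(\F_Q^*)^v$ be the element whose additive coordinates are the $\ell_j(f_i)$ with $0\leq i\leq v$ and $1\leq j\leq e_i$ and whose multiplicative coordinates are $f(\alpha_1),\dots,f(\alpha_v)$. Writing the group law additively, we have $\Phi(fg)=\Phi(f)+\Phi(g)$.

Suppose that two such polynomials $f$ and $g$ have the same degree $D\leq 2d$ and that $\Phi(f)=\Phi(g)$. Then $f_0\equiv g_0$ modulo $z^{e_0+1}$, so $f-g$ is either zero or has degree less than $D-e_0$. Moreover, $f-g$ vanishes to order at least $e_i+1$ at $\alpha_i$ for each $i\geq 1$. These orders add up to $2d-e_0$, which forces $f=g$.

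Let $\mathcal{P}$ be the set of monic irreducible polynomials of degree $d$ which vanish at none of the $\alpha_i$. Taking $D=d$ shows that $\Phi$ is injective on $\mathcal{P}$. Taking $D=2d$ shows that $\Phi(f)+\Phi(g)$ determines $fg$, and hence $\{f,g\}$, for $f,g\in\mathcal{P}$. Thus, $\Phi(\mathcal{P})$ is a Sidon set. If $d=1$, then $|\mathcal{P}|=Q-v\geq Q/2$. If $d\geq 2$, then $\mathcal{P}$ contains all monic irreducible polynomials of degree $d$, and it is standard that there are at least $Q^d/(2d)$ of these.
\end{proof}

To place these sets inside a given group, we use digits which are small enough to prevent carries.

\begin{lemma}\label{lem:digits}
Let $p$ be a prime, $G=\bigoplus_{i=1}^R\Z/pk_i\Z$ and $\Gamma=(\Z/p\Z)^{R'}\oplus\bigoplus_{j=1}^t\Z/n_j\Z$. If
$$R'\leq R\qquad\text{and}\qquad\prod_{j=1}^t(2n_j-1)\leq\prod_{i=1}^R\lceil k_i/2\rceil,$$
then $s(G)\geq s(\Gamma)$.
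\end{lemma}

\begin{proof}
Enlarging $\Gamma$ if necessary, assume that $R'=R$. Put $a_i=\lceil k_i/2\rceil$. Write an element of $\Gamma$ as $\gamma=(\varepsilon_1,\dots,\varepsilon_R,b_1,\dots,b_t)$ with $\varepsilon_i\in\Z/p\Z$ and $0\leq b_j<n_j$. The integer
$$N(\gamma)=\sum_{j=1}^tb_j\prod_{l<j}(2n_l-1)$$
is less than $\prod_ia_i$, so it has a unique expansion $N(\gamma)=\sum_{i=1}^Rz_i\prod_{l<i}a_l$ with $0\leq z_i<a_i$. Define $\iota(\gamma)=(z_i+k_i\varepsilon_i)_{i=1}^R\in G$.

We claim that $\iota(\gamma)+\iota(\gamma')$ determines $\gamma+\gamma'$. Since $0\leq z_i+z_i'\leq 2a_i-2<k_i$, reducing the $i$-th coordinate modulo $k_i$ recovers the integer $z_i+z_i'$. Subtracting this then recovers $\varepsilon_i+\varepsilon_i'$ modulo $p$. The integers $z_i+z_i'$ determine $N(\gamma)+N(\gamma')$, whose digits in the mixed radix $(2n_j-1)_j$ are precisely the $b_j+b_j'$. This proves the claim.

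Taking $\gamma'=0$ shows that $\iota$ is injective. The claim then says that its inverse is a Freiman homomorphism from $\iota(\Gamma)$ onto $\Gamma$, so Lemma~\ref{lem:transfer}(i) applies.
\end{proof}

Together, these lemmas reduce the problem to a choice of parameters.

\begin{prop}\label{prop:budget}
Let $p\leq 31$ be an odd prime and $G=\bigoplus_{i=1}^R\Z/pk_i\Z$. Put
$$x=R\log p\qquad\text{and}\qquad y=\sum_{i=1}^R\log\lceil k_i/2\rceil.$$
If $(u,v)$ is admissible and $\lambda\geq 0$ satisfies
\begin{equation}\label{eq:budget}
v\lambda+\tfrac32\max\{u\lambda-x,0\}\leq y,
\end{equation}
then $s(G)=\Omega_{u,v}\big(e^{(u+v)\lambda/2}\big)$.
\end{prop}

\begin{proof}
We may assume that $e^\lambda\geq 124(v+1)$, since otherwise the bound is trivial. Let $Q$ be the largest power of $p$ with $2Q\leq e^\lambda$, so that $Q>e^\lambda/62\geq 2(v+1)$. The group $\Gamma=\F_Q^u\times(\F_Q^*)^v$ is isomorphic to $(\Z/p\Z)^E\oplus(\Z/(Q-1)\Z)^v$, where $E\log p=u\log Q\leq u\lambda$.

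Apply Lemma~\ref{lem:digits} with $R'=\min\{E,R\}$, taking the groups $\Z/n_j\Z$ to be the $v$ copies of $\Z/(Q-1)\Z$ and the remaining $E-R'$ copies of $\Z/p\Z$. Its hypothesis holds, since $2p-1\leq p^{3/2}$ for $p\geq 3$ and so, by~\eqref{eq:budget},
$$\prod_j(2n_j-1)\leq (2Q)^v\,p^{3(E-R')/2}\leq e^y.$$
Hence, $s(G)\geq s(\Gamma)$, and Lemma~\ref{lem:poly} gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:groups}]
We may assume that $G$ is non-trivial. Write $G=\bigoplus_{i=1}^R\Z/m_i\Z$ with $m_1\geq 2$ and $m_1\mid m_2\mid\dots\mid m_R$. For a positive integer $m$, put $m^*=m/\gcd(m,2)$, so that $|2G|=\prod_im_i^*$.

Suppose first that $m_1$ has no odd prime factor $p\leq 31$. Then each $m_i$ is either even or at least $37$, and in both cases $\lceil m_i/2\rceil\geq (m_i^*)^{4/5}$. On the box of elements whose $i$-th coordinate lies in $\{0,\dots,\lceil m_i/2\rceil-1\}$ for all $i$, the natural lift to $\Z^R$ is an injective Freiman homomorphism. The box has at least $|2G|^{4/5}$ elements, so Theorem~\ref{thm:KSS} gives $s(G)\geq c_0|2G|^{2/5}$.

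Otherwise, some odd prime $p\leq 31$ divides every $m_i$. Write $m_i=pk_i$, define $x$ and $y$ as in Proposition~\ref{prop:budget} and let
$$L=\log|2G|=x+\sum_i\log k_i^*.$$
We claim that
\begin{equation}\label{eq:L}
L\leq x+1.6\,y\qquad\text{and}\qquad 0.81L\leq x+y.
\end{equation}
It suffices to check that $k^*\leq a^{1.6}$ and $(pk^*)^{0.81}\leq pa$ for each positive integer $k$, where $a=\lceil k/2\rceil$. If $k$ is even, then $k^*=a$ and both are clear. Suppose that $k=2a-1$. The inequality $2a-1\leq a^{\log_23}$ holds with equality at $a=1$ and $a=2$, so it holds for all larger $a$ by convexity. As $\log_23<1.6$, the first bound follows. For the second, it is enough to take $p=3$. If $k\geq 13$, then $(3k)^{0.19}\geq 39^{0.19}>2$, so $(3k)^{0.81}\leq 3k/2\leq 3a$. For $k=1,3,5,7,9,11$, the values of $3a$ are $3,6,9,12,15,18$, while those of $(3k)^{0.81}$ are less than $2.5$, $5.93$, $8.97$, $11.8$, $14.5$, $17$, respectively. This proves~\eqref{eq:L}.

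By Proposition~\ref{prop:budget}, it remains to find an admissible pair $(u,v)$ with $u+v\leq 300$ and a number $\lambda\geq 0$ satisfying~\eqref{eq:budget} such that $T:=(u+v)\lambda$ is at least $0.8L$.

If $x\leq 2y$, take
$$v=\Big\lceil\frac{300y}{x+y}\Big\rceil,\qquad u=300-v,\qquad \lambda=\frac{y}{v}.$$
Since $300y/(x+y)\geq 100$, the pair is admissible and $v\leq 1.01\cdot 300y/(x+y)$. We also have $u\leq 300x/(x+y)$ and $\lambda\leq (x+y)/300$, so $u\lambda\leq x$ and~\eqref{eq:budget} holds. By the second inequality in~\eqref{eq:L},
$$T=\frac{300y}{v}\geq\frac{x+y}{1.01}\geq 0.8L.$$

If $x>2y$, we make the following choices.
$$
\begin{array}{c|c|c|c}
\text{range} & (u,v) & \lambda & T\\ \hline
2y<x\leq 3y & (3,1) & (3x+2y)/11 & (12x+8y)/11\\
3y<x\leq 3.4y & (3,1) & y & 4y\\
3.4y<x & (2,0) & x/2+y/3 & x+2y/3
\end{array}
$$
In each row, the pair is admissible and~\eqref{eq:budget} holds with equality. The inequality $T\geq 0.8(x+1.6y)$ is equivalent to $x\geq 1.9y$ in the first row, to $x\leq 3.4y$ in the second and to $x\geq 46y/15$ in the third. It therefore holds in all three, and the first inequality in~\eqref{eq:L} gives $T\geq 0.8L$.
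\end{proof}

The application to Cayley graphs now follows by the argument of Babai and S\'os.

\begin{proof}[Proof of Corollary~\ref{cor:cayley}]
For $C$ sufficiently large, Theorem~\ref{thm:groups} provides a Sidon set $\{a_1,\dots,a_k\}$ in $G$. Given a graph $H$ on $\{1,\dots,k\}$, consider the Cayley graph with connection set $\{\pm(a_i-a_j):ij\in E(H)\}$. The differences $a_i-a_j$ with $i\neq j$ are all distinct, so $a_i$ and $a_j$ are adjacent exactly when $ij\in E(H)$.
\end{proof}

\section{Open Problems}\label{sec:open}

\subsection*{The exponent for arbitrary sets}
Let $\theta^*$ be the supremum of those $\theta$ for which $s(W)=\Omega_\theta(|W|^\theta)$ holds for all finite subsets of abelian groups without $2$-torsion. Theorem~\ref{thm:sets} shows that $\theta^*\geq 0.3385$, but does not determine it. Our argument is weakest when $W$ meets cosets of $G[3]$ in about $|W|^{0.51}$ points and its successive images in $G/G[3]$, $G/G[9],\dots$ behave in the same way. Any improvement would have to deal with sets of this kind.

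\subsection*{Groups with many involutions}
By Remark~\ref{rem:two}, some dependence on $G[2]$ is unavoidable in our results. However, if solutions to $2a=2b$ are permitted, as in~\cite{BaSo}, then~\eqref{eq:cube} holds in every abelian group, and Theorem~\ref{thm:sets}(ii) only improves on it when $|G[2]|$ is at most a small power of $|W|$. Can the exponent $1/3$ be improved for all subsets of all abelian groups under this weaker definition? Our proof meets two obstacles. The solution to~\eqref{eq:theta} with $p=2$ is smaller than $1/3$, and Proposition~\ref{prop:heavy} uses the fact that $2\tau$ determines $\tau$ within the chosen set of cosets.

\subsection*{Groups of small exponent}
The losses in Theorem~\ref{thm:groups} come from groups with many small cyclic factors. A concrete test case is $(\Z/15\Z)^R$, where two different characteristics each account for a fixed proportion of $\log|G|$. Does this group contain a Sidon set of size $15^{(1/2-o(1))R}$?

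\subsection*{Non-abelian groups}
The bound of Babai and S\'os also holds in non-abelian groups, for both of the equations $ab=cd$ and $ab^{-1}=cd^{-1}$. We have no substitute for characters or for the subgroups $G[q]$ in that setting, and we do not know whether the cube root can be beaten for all subsets of finite groups of odd order.

\end{document}
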